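\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\cut}{\textsc{Cut}}
\newcommand{\ecut}{\textsc{EdgeCut}}
\newcommand{\ncut}{\textsc{NodeCut}}
\newcommand{\fcut}{\textsc{FrameCut}}
\newcommand{\lin}{\textsc{Lin3Cut}}
\newcommand{\sbicut}{\textsc{$\{s,*\}$-EdgeBiCut}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\epsilon}

\title{From global to fixed-terminal cuts in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study directed multicut with a constant-size demand graph when some terminals are fixed by the input and the others are chosen by the algorithm. We show that every such problem, with edge or node deletion, is approximation-equivalent to an explicit finite set of problems in which all terminals are fixed. The equivalence loses only a factor of $1+\e$. It has the following consequences, where the inapproximability factors assume the Unique Games Conjecture.
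\begin{enumerate}
\item Edge deletion obeys a dichotomy. If every fixed source has a demand to every fixed sink, then there is a PTAS. Otherwise no factor below $\sqrt2$ is achievable. Some problems on the first side are NP-hard.
\item The best factor for bicut, and for directed multiway cut, with exactly one fixed terminal is $\sqrt2$.
\item For every demand graph, the best factor for the global node-deletion problem is $2-2/m$, where $m$ is an integer that can be computed from the demand graph.
\end{enumerate}
Our main tool is a weighted, polynomial-time analogue of the shadow removal technique from parameterized algorithms.
\end{abstract}

\section{Introduction}
A cut problem can become much easier when the algorithm picks the terminals. In undirected graphs, $3$-way cut is NP-hard \cite{DJPSY94}, whereas $k$-cut is polynomial for constant $k$ \cite{GH94}. B\'erczi, Chandrasekaran, Kir\'aly, Lee and Xu \cite{BCKLX} investigated this effect in digraphs. One of their main examples is bicut, where two nodes must be made mutually unreachable. With both nodes fixed, the best approximation factor is $2$ under the Unique Games Conjecture (UGC) \cite{CM17,Lee17}. With neither fixed they obtained a factor below $2$, and Cong, Xu and Yu \cite{CXY} recently gave an exact algorithm. With one node fixed, the bounds of \cite{BCKLX} are $4/3$ and $2$.

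In this work we describe what happens to approximability when an arbitrary set of terminals is freed, for every demand graph and for both edge and node deletion. Table~\ref{table} lists the explicit factors that follow.\\

\noindent{\bf Partially fixed multicut.}
Let $H$ be a loopless digraph on $[k]$ with at least one arc. Its arcs are called \emph{demands}. Let $F\subseteq[k]$ be the set of \emph{fixed} terminals; the other terminals are \emph{free}. Both $H$ and $F$ are constants. The input to $\cut(H,F)$ is a weighted digraph $D$ and a node $x_i$ for each $i\in F$. The goal is to choose a node $x_i$ for each free $i$, and to delete a set of minimum weight, so that $x_i$ cannot reach $x_j$ for any demand $ij$. As in \cite{CXY}, two terminals may share a node if no demand joins them. We delete arcs in $\ecut(H,F)$ and non-terminal nodes in $\ncut(H,F)$.

The case $F=[k]$ is directed multicut, and $F=\emptyset$ is its \emph{global} variant. The complete digraph $H$ gives directed multiway cut, whose global variant is $k$-bicut. The transitive tournament gives linear $k$-cut, whose global variant asks for at least $k$ strongly connected components.\\

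\noindent{\bf Main result.}
To each pair $(H,F)$ we associate a finite, computable set of \emph{critical frames} (Section~\ref{sec:prelim}). A frame $\Phi$ is essentially a finite ordered set with a family of intervals. It defines a multicut problem $\fcut(\Phi)$ in which all terminals are fixed. The terminals are the points of the ordered set, and every other node is tied to the two ends of one of the intervals by undeletable arcs.

\begin{theorem}\label{thm:main}
Fix $(H,F)$, a constant $\alpha\ge1$, and either edge deletion or node deletion.
\begin{enumerate}[(i)]
\item If $\cut(H,F)$ has an efficient $\alpha$-approximation, then so does $\fcut(\Phi)$ for every critical frame $\Phi$.
\item If $\fcut(\Phi)$ has an efficient $\alpha$-approximation for every critical frame $\Phi$, then $\cut(H,F)$ has an efficient $(\alpha+\e)$-approximation for every constant $\e>0$.
\end{enumerate}
\end{theorem}

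Both reductions are deterministic and use no complexity assumption. The next three theorems follow by identifying the critical frames. We keep UGC as an explicit hypothesis in their lower bounds; a proof of it is given in the recent preprint \cite{UGT}.\\

\noindent{\bf Results for edge deletion.}
Let $F^+$ be the set of fixed terminals with an outgoing demand, and $F^-$ the set of those with an incoming demand. We call $(H,F)$ \emph{aligned} if $st$ is a demand for all $s\in F^+$ and $t\in F^-$. This forces $F^+\cap F^-=\emptyset$. It places no restriction on the demands among free terminals.

\begin{theorem}\label{thm:dichotomy}
If $(H,F)$ is aligned, then $\ecut(H,F)$ has a PTAS. Otherwise it is APX-hard, and under UGC it is hard to approximate within $\sqrt2-\e$ for every $\e>0$.
\end{theorem}

Thus the best factor never lies strictly between $1$ and $\sqrt2$. The value $\sqrt2$ is attained.

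\begin{theorem}\label{thm:one}
Let $H$ be the complete digraph on $k\ge2$ terminals and let $|F|=1$. For every $\e>0$, $\ecut(H,F)$ has an efficient $(\sqrt2+\e)$-approximation.
\end{theorem}

The case $k=2$ is the problem \sbicut\ of \cite{BCKLX}. Together with \cite{CXY} and \cite{NZ01,CM17,Lee17}, this completes the picture for directed multiway cut. Under UGC its best factor is $1$, $\sqrt2$ or $2$ according as zero, one or at least two terminals are fixed.\\

\noindent{\bf Results for node deletion.}
Let $m(H,F)$ be the largest number of inequivalent points in a critical frame. It is an integer between $2$ and $2^k$.

\begin{theorem}\label{thm:node}
Let $m=m(H,F)$ and $\e>0$. If $F=\emptyset$ or $m=2$, then $\ncut(H,F)$ has an efficient $(2-2/m+\e)$-approximation. If $m\ge3$, then under UGC it is hard to approximate within $2-2/m-\e$. Moreover, $m(H,\emptyset)$ equals $k+2$ for the complete digraph and $k$ for the transitive tournament.
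\end{theorem}

This determines the best factor for global node-deletion multicut with any demand graph. For general $F$, it shows that there is either a PTAS or a lower bound of $4/3$.

\subsection{Additional Results}
\noindent{\bf Weighted shadow removal.}
The proof of Theorem~\ref{thm:main} needs to know which nodes a given node reaches after an unknown set is deleted. There can be exponentially many answers. We show that polynomially many guesses suffice if we may err on the nodes that are reached only weakly. Let $\lambda_G(s,v)$ denote the minimum weight of a cut from $s$ to $v$ in $G$.

\begin{theorem}\label{thm:shadow}
Let $C\ge\tau>0$, with $C/\tau$ bounded by a constant. Given a weighted digraph $D$ and a node $s$, one can compute in polynomial time a family of node sets with the following property. For every set $X$ of arcs and nodes of weight at most $C$ with $s\notin X$, some member $Z$ satisfies, for all nodes $v$ of $D-X$,
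\[
\lambda_{D-X}(s,v)\ge\tau\quad\Longrightarrow\quad v\in Z\quad\Longrightarrow\quad s\text{ reaches }v\text{ in }D-X .
\]
\end{theorem}

\noindent{\bf Directed $(s,t)$-separating $k$-cut.}
In undirected graphs, a minimum $k$-cut separating two given nodes can be found in polynomial time for constant $k$ \cite{BCKLX}. In the directed analogue we delete arcs so that $s$ cannot reach $t$ and at least $k$ strongly connected components remain. Its demand graph consists of the arc $st$ and a transitive tournament on $k$ free terminals, so it is aligned.

\begin{theorem}\label{thm:sep}
For every constant $k\ge4$, directed $(s,t)$-separating $k$-cut has a PTAS and is NP-hard.
\end{theorem}

Hence the PTAS of Theorem~\ref{thm:dichotomy} cannot be made exact, and the $\e$ of Theorem~\ref{thm:main} cannot be dropped, unless P${}={}$NP.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
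{\bf Problem} & {\bf Earlier bounds} & {\bf This work}\\
\hline
$\ecut(H,F)$, aligned & exact if $F=\emptyset$ \cite{CXY} & PTAS (Thm \ref{thm:dichotomy})\\
$\ecut(H,F)$, not aligned & special cases & at least $\sqrt2$ (Thm \ref{thm:dichotomy})\\
\sbicut & $[4/3,\,2]$ \cite{BCKLX} & $\sqrt2$ (Thms \ref{thm:dichotomy}, \ref{thm:one})\\
\hline
$\ncut(H,\emptyset)$ & special cases & $2-2/m(H,\emptyset)$ (Thm \ref{thm:node})\\
Global node $k$-bicut & $[3/2,\,2]$ for $k=2$ \cite{BCKLX} & $2-2/(k+2)$ (Thm \ref{thm:node})\\
Global node linear $k$-cut & at least $2-2/k$ \cite{BCKLX} & $2-2/k$ (Thm \ref{thm:node})\\
\hline
\end{tabular}
\caption{\small Best approximation factors, up to an arbitrarily small $\e$. Lower bounds assume UGC.}
\label{table}
\end{table}

The exponents of our running times are very large functions of $k$ and $\e$. We do not evaluate the best factor of every frame, and we do not determine which aligned problems are solvable exactly.

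\subsection{Related Work}
The closest work is that of Cong, Xu and Yu \cite{CXY}, in the framework of Kawarabayashi and Xu \cite{KX20}. They solve $\ecut(H,\emptyset)$ exactly for every $H$ by optimizing over surjections onto a bounded poset. Their algorithm can also prescribe a node for the top and a node for the bottom of the poset. Like \cite{GH94,CC20}, it recovers parts of an optimal solution from minimum cuts between small guessed sets. Their Lemma 4.1 does this for a set that is well connected internally from a few roots. Theorem~\ref{thm:shadow} is a statement of the same kind, with no connectivity hypothesis.

Chekuri and Madan \cite{CM17} related the hardness of fixed-terminal multicut to the flow-cut gap of the demand graph. In \lin\ we are given nodes $u_1,u_2,u_3$ and must destroy all paths from $u_i$ to $u_j$ for $i<j$. Its edge and node versions are equivalent. B\'erczi, Chandrasekaran, Kir\'aly and Madan \cite{BCKM} gave a $\sqrt2$-approximation and proved that no smaller constant is possible under UGC. Weighted vertex cover in graphs with a given partition into $m$ independent sets has a $(2-2/m)$-approximation \cite{Hoc83}, and for $m\ge3$ no smaller constant is possible under UGC \cite[Sections 3.5 and 3.6]{BCKLX}. We use these four results as black boxes.

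Shadow removal was introduced by Marx and Razgon \cite{MR14} and extended to digraphs by Chitnis, Hajiaghayi and Marx \cite{CHM13}. It applies to solutions with few elements, as does the anti-isolation lemma (see \cite{PW18}). Lemma~\ref{lem:anti} is a weighted, fractional version of the latter. Our use of sampling with a gap between two thresholds is in the spirit of \cite{BCT25}. Lemma~\ref{lem:dom} starts from the fact that bounded independence number implies bounded fractional domination number \cite{HLNT18}; we reprove the weak form that we need.

\subsection{Preliminaries}\label{sec:prelim}
A \emph{weighted digraph} has a weight $w\in\mathbb{Q}_{\ge0}\cup\{\infty\}$ on each node and each arc. Elements of infinite weight are \emph{undeletable}; as usual, large finite weights can simulate them. All nodes are undeletable in edge-deletion problems, and all arcs are undeletable in node-deletion problems. A \emph{deletion set} is a set of nodes and arcs of finite weight.

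Every node reaches itself. We let $\lambda_G(u,v)$ be the least weight of a deletion set that avoids $u$ and $v$ and destroys all paths from $u$ to $v$ in $G$, and $\infty$ if there is none. We write $u\Rightarrow_\sigma v$ if $\lambda_G(u,v)\ge\sigma$. If $X$ avoids $u,v$ and $w(X)\le\sigma$, then
\begin{equation}\label{eq:robust}
u\Rightarrow_{2\sigma}v\text{ in }G\quad\text{implies}\quad u\Rightarrow_{\sigma}v\text{ in }G-X .
\end{equation}

The \emph{baseline algorithm} for $\cut(H,F)$ tries every choice of the free terminals. For each choice it makes the terminals undeletable and takes the union of one minimum cut per demand. This is a $k^2$-approximation.\\

\noindent{\bf Frames.}
A \emph{frame} $\Phi=(P,\le,\I,(p_i)_{i\in F})$ consists of a finite set $P$ of \emph{points}, a preorder $\le$ on $P$, a set $\I$ of pairs $(a,b)$ with $a\le b$, and a point $p_i$ for each fixed terminal. The pairs are called \emph{intervals}, and we require $(a,a)\in\I$ for every $a\in P$. An interval is \emph{trivial} if $b\le a$. The \emph{classes} of $\Phi$ are the equivalence classes of the preorder.

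A \emph{placement} assigns an interval $(a_i,b_i)\in\I$ to each $i\in[k]$ so that
\[
a_i=b_i=p_i\ \text{ for } i\in F,\qquad b_i\not\le a_j\ \text{ for every demand } ij .
\]
The frame is \emph{critical} if it has a placement, but has none when $\le$ is replaced by any strictly larger preorder on $P$.

Given a placement of a critical frame, put $x\le' y$ if $\{i:b_i\le x\}\subseteq\{i:b_i\le y\}$. This preorder contains $\le$ and admits the same placement, so it equals $\le$. Hence a critical frame has at most $2^k$ classes. Up to merging equivalent points there are finitely many critical frames, and they can be listed by exhaustive search.

The input to $\fcut(\Phi)$ is a weighted digraph $D$ with an interval $(a(v),b(v))\in\I$ for each node $v$. The goal is to find a deletion set $X$ of minimum weight such that
\[
a(u)\le b(v)\quad\text{whenever $u$ reaches $v$ in $D-X$.}
\]
Let $D^P$ be obtained from $D$ by adding the points of $P$ as undeletable nodes, together with undeletable arcs $p\to q$ for $p\le q$ and $a(v)\to v\to b(v)$ for every node $v$ of $D$.

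\begin{proposition}\label{prop:frame}
Let the poset of classes of $\Phi$ be embedded in a finite lattice $L$. The following are equivalent for a deletion set $X$.
\begin{enumerate}
\item $X$ is feasible for $\fcut(\Phi)$.
\item In $D^P-X$, no point $p$ reaches a point $q$ with $p\not\le q$.
\item The nodes of $D-X$ have labels $\phi(v)\in L$ such that $a(v)\le\phi(v)\le b(v)$ for every node and $\phi(u)\le\phi(v)$ for every arc $uv$ of $D-X$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $1\Rightarrow2$, break a path at the points it visits and use transitivity. For $2\Rightarrow1$, extend a path from $u$ to $v$ to one from $a(u)$ to $b(v)$. For $1\Rightarrow3$, let $\phi(v)$ be the join of $a(u)$ over all $u$ that reach $v$. Transitivity gives $3\Rightarrow1$.
\end{proof}

The second form exhibits $\fcut(\Phi)$ as a multicut problem with fixed terminal set $P$.

\section{Weighted Shadow Removal}\label{sec:shadow}
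In this section we prove Theorem~\ref{thm:shadow}. We first work in a digraph $(V,E)$ with finite arc capacities $c$ and a source $s$.

A \emph{profile} is a function $z:V\to[0,1]$ with $z(s)=1$. It is a fractional version of the source side of a cut. Define
\[
\cost(z)=\sum_{uv\in E}c(uv)\max\{z(u)-z(v),0\},\qquad c_z(uv)=c(uv)\min\{z(u),z(v)\}.
\]
For $v\ne s$, let $\kappa_z(v)$ be the maximum flow value from $s$ to $v$ under the capacities $c_z$.

\begin{lemma}\label{lem:anti}
Let $z_1,\dots,z_d$ be profiles of cost at most $C$, and let $v_1,\dots,v_d\in V-s$. Suppose that $\kappa_{z_i}(v_i)\ge\tau>0$ for all $i$, and $z_i(v_j)=0$ for all $i\ne j$. Then $d\le e^{C/\tau}$.
\end{lemma}
\begin{proof}
Let $z$ be the average of the $z_i$. Then $z(v_i)\le1/d$ for all $i$, and $\cost(z)\le C$ by convexity. For $\theta\in(1/d,1)$, let $E_\theta$ be the set of arcs $uv$ with $z(u)>\theta\ge z(v)$. It separates $s$ from every $v_i$, so $\tau\le\sum_{uv\in E_\theta}c(uv)z_i(v)$ for every $i$. Averaging over $i$ gives $\tau\le\theta\, c(E_\theta)$. Therefore
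\[
C\ge\cost(z)\ge\int_{1/d}^1c(E_\theta)\,d\theta\ge\tau\ln d.\qedhere
\]
\end{proof}

Fix $C$. For $T\subseteq V-s$, let $Z_\tau(T)$ be the set of nodes $v\ne s$ such that $\kappa_z(v)\ge\tau$ for some profile $z$ that has cost at most $C$ and vanishes on $T$. Membership in $Z_\tau(T)$ can be tested by a linear program in $z$ and a flow $f$, since the capacity constraints are $f(uv)\le c(uv)z(u)$ and $f(uv)\le c(uv)z(v)$.

\begin{lemma}\label{lem:net}
Let $C\ge\tau>0$. There is an integer $N$, depending only on $C/\tau$, such that every $B\subseteq V-s$ has a subset $T$ with $|T|\le N$ and $Z_\tau(T)\cap B=\emptyset$.
\end{lemma}
\begin{proof}
We may assume $B\neq\emptyset$. Let $d=\lfloor e^{4C/\tau}\rfloor+1$, $\tau'=\tau/(2d)$ and $N=\lceil d^2e^{C/\tau'}\rceil$.

Draw $u_0,\dots,u_N$ independently from an arbitrary distribution on $B$. By Lemma~\ref{lem:anti}, at most $e^{C/\tau'}$ indices $i$ satisfy $u_i\in Z_{\tau'}(\{u_j:j\ne i\})$. By symmetry,
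\[
\Pr\big[u_0\in Z_{\tau'}(\{u_1,\dots,u_N\})\big]\le e^{C/\tau'}/(N+1)<1/d^2 .
\]
The minimax theorem now gives a distribution $\nu$ on the subsets of $B$ of size at most $N$ such that $\Pr_{T\sim\nu}[v\in Z_{\tau'}(T)]<1/d^2$ for every $v\in B$.

Suppose that the lemma fails. For each such subset $T$, fix a node $v_T\in B\cap Z_\tau(T)$ and a profile $z_T$ witnessing this. Draw $T_1,\dots,T_d$ independently from $\nu$, and write $v_i=v_{T_i}$ and $z_i=z_{T_i}$. By a union bound, some outcome has $v_j\notin Z_{\tau'}(T_i)$ for all $i\ne j$. For this outcome $\kappa_{z_i}(v_j)<\tau'$ whenever $i\neq j$.

Let $U_i$ be the union, over $j\ne i$, of the sink sides of minimum $s$--$v_j$ cuts under $c_{z_i}$. The arcs entering $U_i$ have total $c_{z_i}$-capacity less than $d\tau'=\tau/2$. Obtain $z_i'$ from $z_i$ by setting it to zero on $U_i$. The cost of an arc entering $U_i$ grows by its $c_{z_i}$-capacity, and no other arc becomes more expensive. Hence $\cost(z'_i)\le2C$. In a flow of value $\tau$ to $v_i$ under $c_{z_i}$, the paths that meet $U_i$ carry less than $\tau/2$. Hence $\kappa_{z_i'}(v_i)\ge\tau/2$. Since $z_i'(v_j)=0$ for $j\ne i$, Lemma~\ref{lem:anti} gives $d\le e^{4C/\tau}$, a contradiction.
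\end{proof}

We pass to a weighted digraph $D$ by splitting its nodes. Each node $v$ becomes an arc $v^-v^+$ of capacity $w(v)$, and each arc $uv$ becomes an arc $u^+v^-$ of capacity $w(uv)$. Infinite capacities are replaced by $\tau$, and the source is $s^+$. For a deletion set $X\not\ni s$, let $z_X$ be the indicator function of the nodes reachable from $s^+$ once the arcs representing $X$ are removed. Then $\cost(z_X)\le w(X)$. For every node $v\ne s$ of $D-X$,
\begin{equation}\label{eq:split}
z_X(v^-)=1\iff s\text{ reaches }v\text{ in }D-X,\qquad
\lambda_{D-X}(s,v)\ge\tau\ \Longrightarrow\ \kappa_{z_X}(v^-)\ge\tau ,
\end{equation}
where the second statement is the max-flow min-cut theorem.

\begin{proof}[Proof of Theorem~\ref{thm:shadow}]
For each set $T\not\ni s^+$ of at most $N$ nodes of the split digraph, output $\{s\}\cup\{v:v^-\in Z_\tau(T)\}$. Given $X$, apply Lemma~\ref{lem:net} to the set $B$ on which $z_X$ vanishes. The profile $z_X$ has cost at most $C$ and vanishes on the resulting $T$, so \eqref{eq:split} gives the first implication of the theorem. The second follows from \eqref{eq:split} and $Z_\tau(T)\cap B=\emptyset$.
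\end{proof}

We will need one more consequence of Lemma~\ref{lem:anti}.

\begin{lemma}\label{lem:exposed}
Let $y$ be an undeletable node of a weighted digraph $D$, and let $W\not\ni y$ be a set of undeletable nodes. Call $v\in W$ \emph{exposed to $y$} if there is a deletion set $X$ of weight at most $C$ such that $\lambda_{D-X}(v,y)\ge\tau$, while no node of $W-v$ reaches $y$ in $D-X$. At most $e^{C/\tau}$ nodes are exposed to $y$.
\end{lemma}
\begin{proof}
Reverse all arcs and take $s=y$. By \eqref{eq:split}, Lemma~\ref{lem:anti} applies to the nodes $v^-$ with $v$ exposed and to the profiles $z_X$ of their deletion sets.
\end{proof}

\section{Reduction to Fixed Terminals}\label{sec:reduction}
In this section we prove Theorem~\ref{thm:main}(ii). The plan is to give labels to a constant number of nodes, called \emph{pins}. The pins to which a node is robustly connected confine its own label to an interval, and Theorem~\ref{thm:shadow} lets us guess these intervals. We choose the pins so that, apart from a light set of nodes, every nontrivial interval that occurs comes with many nodes that can be relabelled independently. These nodes, called \emph{hosts}, let us move the free terminals to any placement of the resulting frame at almost no cost.

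\subsection{Robust Domination}
Call a node set \emph{$\sigma$-independent} if $u\Rightarrow_\sigma v$ fails for all distinct $u,v$ in it. For edge deletion the relation $\Rightarrow_\sigma$ is transitive, and the next lemma follows by taking minimal elements. For node deletion transitivity fails at light nodes.

\begin{lemma}\label{lem:dom}
Let $A\ge2$ be an integer, $N=2A^4$ and $\sigma>0$. Let $U$ be a set of nodes of a weighted digraph with no $\sigma$-independent subset of size $A$. There are sets $R,Y\subseteq U$ with $|R|\le N$ and $w(Y)\le A^2\sigma$ such that every $v\in U\setminus Y$ satisfies $r\Rightarrow_{\sigma/(2N)}v$ for some $r\in R$.
\end{lemma}
\begin{proof}
Assume $U\ne\emptyset$. Say that $u$ \emph{dominates} $v$ if $u\Rightarrow_\sigma v$; every node dominates itself. Let $U'\subseteq U$ be nonempty. Among $A$ independent samples from any distribution on $U'$, some sample dominates another. So the first dominates the second with probability at least $1/A^2$. By the minimax theorem, there is a distribution $\mu_{U'}$ on $U'$ whose sample dominates each given $v\in U'$ with probability at least $1/A^2$.

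We build a vector $p\le w$ on $U$, starting from zero. For $\sigma$ units of time, increase $p$ at rate $A^2\mu_{U'}$, where $U'=\{v:p(v)<w(v)\}$ is updated whenever a node becomes tight. Stop early if $U'$ becomes empty. Let $Y$ be the final set of tight nodes. Then $w(Y)\le p(U)\le A^2\sigma$. Each $v\in U\setminus Y$ stayed in $U'$ throughout, so the nodes dominating it have $p$-mass at least $\sigma$.

Draw $N$ samples from $\mu_U$. The expected $p$-mass of the nodes that no sample dominates is at most $A^2\sigma e^{-2A^2}\le\sigma/2$. Let $R$ be an outcome that meets this bound. For each $v\in U\setminus Y$ there is then an $r\in R$ such that the nodes $u$ with $r\Rightarrow_\sigma u\Rightarrow_\sigma v$ have $p$-mass, and hence weight, at least $\sigma/(2N)$. A deletion set of smaller weight that avoids $r$ and $v$ also avoids one such $u$. It therefore leaves a path from $r$ to $u$ and a path from $u$ to $v$.
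\end{proof}

\subsection{Pins and Hosts}
For the rest of this section, a \emph{label} is a subset of $[k]$, and an \emph{interval} of labels is a pair $(a,b)$ with $a\subseteq b$. It is trivial if $a=b$. The interval $(a',b')$ lies \emph{inside} $(a,b)$ if $a\subseteq a'\subseteq b'\subseteq b$.

A labelling $\phi$ of some nodes of a digraph $G$ is \emph{consistent} if $\phi(u)\subseteq\phi(v)$ for all labelled $u,v$ such that $u$ reaches $v$. It then extends consistently to all nodes: give each node the union of the labels of the labelled nodes that reach it.

Let $Q$ be a set of pins with a consistent labelling $\phi$. The \emph{$\sigma$-type} of a node $v$ is the interval
\[
\Big(\ \bigcup\{\phi(q):q\in Q,\ q\Rightarrow_\sigma v\},\quad \bigcap\{\phi(q):q\in Q,\ v\Rightarrow_\sigma q\}\ \Big),
\]
where an empty intersection is $[k]$. It contains the label of $v$ in every consistent extension of $\phi$. Pins have trivial types. Types can only shrink when pins are added or $\sigma$ is decreased.

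\begin{lemma}\label{lem:structure}
For all $k$, $M\ge1$ and $\delta\in(0,1]$ there are constants $K$ and $\tau_0\in(0,1]$ with the following property. Let $X^*$, with terminals $x_1,\dots,x_k$, be a feasible solution to $\cut(H,F)$ in $D$. Then there exist
\begin{itemize}
\item a deletion set $X$ and a node set $Y$ with $w(X\cup Y)\le w(X^*)+\delta$,
\item a set $Q\supseteq\{x_1,\dots,x_k\}$ of at most $K$ pins in $G=D-X$, with a labelling $\phi$, and
\item a family $\M$ of intervals, with disjoint sets $W_J\subseteq V(G)\setminus Q$ of at least $M$ hosts for $J\in\M$,
\end{itemize}
such that:
\begin{enumerate}[(a)]
\item $\phi(x_i)\not\subseteq\phi(x_j)$ for every demand $ij$.
\item If each host in each $W_J$ is given an arbitrary label in $J$, then the labelling of the pins and hosts is consistent in $G$.
\item The $\tau_0$-type of every node of $G$ outside $Y$ lies inside a member of $\M$, or equals $(\phi(q),\phi(q))$ for some pin $q$.
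\end{enumerate}
\end{lemma}
\begin{proof}
We use the constants
\begin{gather*}
g=3^k,\qquad M_t=2^{g-t}M\ \ (0\le t\le g),\qquad A=2^{gM_0}M_0,\qquad N=2A^4,\\
K=k+g(2^k+gM_0+2N),\qquad \rho=\frac{\delta}{4gNK^2},\qquad \tau_0=\Big(\frac{\rho^g}{4N}\Big)^g .
\end{gather*}
The construction proceeds in rounds. We maintain $G=D-X$, a set $Y$, consistently labelled pins $Q$, a threshold $\tau\le1$, and a family $\J$ of nontrivial intervals. The family is closed under passing to nontrivial intervals inside its members. The invariant is:
\begin{equation}\label{eq:inv}
\text{every node of $G$ outside $Y$ has a $\tau$-type that is trivial or belongs to $\J$.}
\end{equation}
Initially $X=X^*$, $Y=\emptyset$, $Q=\{x_1,\dots,x_k\}$, $\tau=1$, and $\J$ contains all nontrivial intervals. We set $\phi(x_j)=\{i:x_i\text{ reaches }x_j\text{ in }G\}$. This gives (a), as pins are never deleted or relabelled. Each round either completes the construction or removes an interval from $\J$. Hence there are at most $3^k-2^k+1\le g$ rounds.

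\paragraph*{Setting up a round.}
Extend $\phi$ consistently to $G$, and add one pin for each label that occurs. Now every trivial type is of the form $(\phi(q),\phi(q))$ for a pin $q$. Let $J_1,\dots,J_\ell$ be the maximal members of $\J$, write $J_t=(a_t,b_t)$, and put $\sigma_t=\rho^{\ell+1-t}\tau$ for $0\le t\le \ell$.

We try to find hosts for $J_1,\dots,J_\ell$ in turn. Pins and current hosts are called \emph{special}. The \emph{range} of a pin $q$ is $(\phi(q),\phi(q))$, and the range of a host for $J_t$ is $J_t$. An ordered pair $(u,v)$ of distinct nodes with ranges $(a,b)$ and $(a',b')$ is \emph{forbidden} if $b\not\subseteq a'$. After step $t$ we will have disjoint host sets $W_1,\dots,W_t\subseteq V(G)\setminus Q$, each of size $M_t$, such that
\begin{equation}\label{eq:forb}
\lambda_G(u,v)<\sigma_t\quad\text{for every forbidden pair $(u,v)$ of special nodes.}
\end{equation}
This holds for $t=0$ because $\phi$ is consistent. Each round will add at most $2^k+gM_0+2N$ special nodes, so there are never more than $K$.

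Given \eqref{eq:forb}, choose a cut of weight less than $\sigma_t$ for each forbidden pair. Let $X_t$ be the union of these cuts with the special nodes omitted. Then $w(X_t)\le K^2\sigma_t$. In $G-X_t$, a path between special nodes with no special interior node cannot join a forbidden pair. Breaking longer paths at special nodes shows that
\begin{equation}\label{eq:free}
\text{every labelling of the special nodes within their ranges is consistent in $G-X_t$.}
\end{equation}

\paragraph*{Step $t$.}
A \emph{candidate} is a non-special node outside $Y\cup X_{t-1}$ whose $\sigma_t$-type in $G$ is $J_t$. Give each candidate the range $J_t$. A candidate $v$ \emph{clashes} with a special node $h$ if $(h,v)$ is forbidden and $h\Rightarrow_{\sigma_t}v$, or if $(v,h)$ is forbidden and $v\Rightarrow_{\sigma_t}h$. By the definition of types, no candidate clashes with a pin. Call a candidate \emph{bad} if it clashes with more than half of $W_{t'}$ for some $t'<t$, and \emph{good} otherwise.

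Suppose that there is a $\sigma_t$-independent set of $A$ good candidates. There are at most $gM_0$ hosts, so some $M_t$ of these candidates clash with exactly the same hosts. Take them as $W_t$. Replace each earlier $W_{t'}$ by a half of it with which they do not clash. Then \eqref{eq:forb} holds for $t$, and the step succeeds. If there is no such independent set, the step fails.

\paragraph*{Case 1: all steps succeed.}
Add $X_\ell$ to $X$, and take $\M=\{J_1,\dots,J_\ell\}$ with the host sets $W_1,\dots,W_\ell$. Property (b) is \eqref{eq:free}. We have $w(X_\ell)\le K^2\rho\tau\le\tau/2$. By \eqref{eq:robust}, the new $(\tau/2)$-type of each node lies inside its old $\tau$-type. So \eqref{eq:inv} gives (c) with $\tau/2$ in place of $\tau_0$, and the construction ends.

\paragraph*{Case 2: step $t$ fails.}
Let $G'=G-X_{t-1}$ and $\tau'=\sigma_t/(4N)$. Note that $w(X_{t-1})\le K^2\rho\sigma_t\le\tau'$. We turn all hosts into pins. In each $W_{t'}$ we label one half by $b_{t'}$ and call it \emph{high}, and we label the other half by $a_{t'}$ and call it \emph{low}. By \eqref{eq:free}, this extends to a consistent labelling $\phi'$ of $G'$ that agrees with $\phi$ on $Q$.

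Fix $i\in b_t\setminus a_t$. Apply Lemma~\ref{lem:dom} in $G$, with threshold $\sigma_t$, to the good candidates $v$ with $i\in\phi'(v)$, obtaining $R^+$ and $Y^+$. Apply it in the reverse of $G$ to the other good candidates, obtaining $R^-$ and $Y^-$. Add $R^+\cup R^-$ to the pins, with the labels $\phi'$, and add $Y^+\cup Y^-$ to $Y$.

\begin{claim}
With the new pins and the new $Y$, invariant \eqref{eq:inv} holds for $G'$, $\tau'$ and $\J\setminus\{J_t\}$.
\end{claim}
\begin{proof}
By \eqref{eq:robust}, every relation $\Rightarrow_{2\tau'}$ in $G$ between nodes of $G'$ gives $\Rightarrow_{\tau'}$ in $G'$. So the new type of a node lies inside its old $\sigma_t$-type, which lies inside its old $\tau$-type. As $J_t$ is maximal in $\J$ and pins have trivial types, it remains to show that no candidate $v\notin Y$ keeps the type $J_t$.

Let $v$ be good. If $i\in\phi'(v)$, then $r\Rightarrow_{2\tau'}v$ in $G$ for some $r\in R^+$, so the lower end of the new type contains $i$. Otherwise a pin of $R^-$ removes $i$ from the upper end.

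Let $v$ be bad. It clashes with a high node $h$ and a low node $h'$ of the same set $W_{t'}$. The pair $(h',h)$ is forbidden because $J_{t'}$ is nontrivial. The cut chosen for this pair has weight less than $\sigma_t$, and it avoids $v$ because $v$ is neither special nor in $X_{t-1}$. Hence we cannot have $h'\Rightarrow_{\sigma_t}v\Rightarrow_{\sigma_t}h$. This leaves two possibilities. Either $h\Rightarrow_{\sigma_t}v$ and $b_{t'}\not\subseteq a_t$, and the pin $h$ enlarges the lower end of the type. Or $v\Rightarrow_{\sigma_t}h'$ and $b_t\not\subseteq a_{t'}$, and the pin $h'$ shrinks the upper end.
\end{proof}

We start the next round with these data. Each round adds at most $(K^2+2A^2)\rho\le\delta/g$ to $w(X\cup Y)$. Each round, including the last, multiplies the threshold by at least $\rho^g/(4N)$. So the final threshold is at least $\tau_0$, and the lemma follows.
\end{proof}

\subsection{The Algorithm}
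\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Run the baseline algorithm. It settles the instances that are infeasible or have optimum zero. Otherwise scale the weights so that its solution has weight $1$. Then $1/k^2\le\OPT\le1$. Assume $\e\le1$, and set
\[
\delta=\frac{\e}{k^2(\alpha+k^2)},\qquad M'=\lfloor k^2e^{2\alpha/\delta}\rfloor+1,\qquad M=kM'.
\]
Let $K$ and $\tau_0$ be given by Lemma~\ref{lem:structure}.

\medskip\hrule\vspace{1mm}
\noindent\textbf{Reduction from $\cut(H,F)$ to $\fcut$}
\vspace{1mm}\hrule
\begin{enumerate}
\item Guess a critical frame $\Phi=(P,\le,\I,(p_i))$ whose points are subsets of $[k]$. Guess disjoint node sets $Q,W$ with $|Q|\le K$ and $|W|\le M$, and a labelling $\phi:Q\cup W\to P$.
\item For each $q\in Q$, guess a set $Z_q^+$ from the family of Theorem~\ref{thm:shadow} for $D$ and $q$, with $C=2$ and $\tau=\tau_0$. Guess $Z_q^-$ in the same way in the reverse of $D$.
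\item Let $D'$ be $D$ with $Q\cup W$ made undeletable. Put $a(v)=b(v)=\phi(v)$ for $v\in Q\cup W$. For every other node put
\[
a(v)=\bigcup\{\phi(q):v\in Z_q^+\},\qquad b(v)=\bigcap\{\phi(q):v\in Z_q^-\}.
\]
\item Let $Y'=\{v:(a(v),b(v))\notin\I\}$. Run the $\alpha$-approximation for $\fcut(\Phi)$ on $D'-Y'$. Let $X'$ be the union of $Y'$ and its output.
\item Run the baseline algorithm on $D-X'$, and add $X'$ to its output.
\end{enumerate}
\hrule\medskip

We try all guesses, discard those that yield no feasible solution, and return the cheapest solution found. The number of guesses is polynomial. We now exhibit a good one.

Apply Lemma~\ref{lem:structure} to an optimal solution. Let $\I$ consist of all intervals inside members of $\M$ and the intervals $(\phi(q),\phi(q))$ for $q\in Q$. Let $P$ be the set of their ends, and let $p_i=\phi(x_i)$ for $i\in F$. By (a), this frame has a placement when $P$ is ordered by inclusion. Extend inclusion to a maximal preorder $\le$ that still admits a placement. This gives a critical frame $\Phi$; let $(a_i,b_i)_{i\in[k]}$ be a placement of it.

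We choose a new position $y_i$ for every terminal. For $i\in F$ let $y_i=x_i$. If $i$ is free and $a_i=b_i=\phi(q)$ for a pin $q$, let $y_i=q$. Call the remaining terminals \emph{hosted}. The interval of a hosted terminal $i$ lies inside some $J\in\M$, and we reserve for it a private set $B_i\subseteq W_J$ of $M'$ hosts. Let $W$ be the union of the sets $B_i$. This determines $D'$.

Pick $y_i\in B_i$ uniformly and independently for each hosted $i$. Consider a demand $ij$ with $i$ hosted. The node $y_j$ lies outside $B_i$ and is independent of $y_i$. Apply Lemma~\ref{lem:exposed} to $D'$ and $B_i$, with $C=2\alpha$ and $\tau=\delta$. It shows that $y_i$ is exposed to $y_j$ with probability less than $1/k^2$. So we can fix the nodes $y_i$ so that this happens for no demand. For each hosted $i$, label $y_i$ by $a_i$ and label all of $B_i-y_i$ by $b_i$. Finally, let $Z_q^+$ and $Z_q^-$ be the sets that Theorem~\ref{thm:shadow} provides for $X$, whose weight is at most $2$.

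\begin{claim}
For this guess, $w(X')\le\alpha(\OPT+\delta)\le2\alpha$.
\end{claim}
\begin{proof}
By (b), the labelling of $Q\cup W$ extends to a consistent labelling $\psi$ of $G=D-X$. Let $v\notin Q\cup W$ be a node of $G$. The second implication in Theorem~\ref{thm:shadow} gives $a(v)\subseteq\psi(v)\subseteq b(v)$. The first shows that $(a(v),b(v))$ lies inside the $\tau_0$-type of $v$. By (c), it belongs to $\I$ unless $v\in Y$. Hence $Y'\subseteq X\cup Y$, and $Y'$ avoids $Q\cup W$.

If $u$ reaches $v$ in $G-Y'$, then $a(u)\subseteq\psi(u)\subseteq\psi(v)\subseteq b(v)$, so $a(u)\le b(v)$. As $X$ avoids $Q\cup W$, its restriction to $D'-Y'$ is feasible for $\fcut(\Phi)$. Therefore $w(X')\le w(Y')+\alpha\,w(X\setminus Y')\le\alpha\,w(X\cup Y)$.
\end{proof}

\begin{claim}
For every demand $ij$ we have $\lambda_{D'-X'}(y_i,y_j)<\delta$.
\end{claim}
\begin{proof}
The node $y_j$ has label $a_j$, and $b_i\not\le a_j$. So no node of $Q\cup W$ with label $b_i$ reaches $y_j$ in $D'-X'$. If $i$ is not hosted, then $y_i$ is such a node. If $i$ is hosted, then all nodes of $B_i-y_i$ are such nodes. The claim then follows because $w(X')\le2\alpha$ and $y_i$ is not exposed to $y_j$.
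\end{proof}

Step 5 tries the terminals $y_1,\dots,y_k$, which are undeletable in $D'$, so it pays at most $k^2\delta$. The total weight is at most $\alpha\OPT+(\alpha+k^2)\delta=\alpha\OPT+\e/k^2\le(\alpha+\e)\OPT$.
\end{proof}

\section{Hardness of Approximation}\label{sec:hardness}
We first prove the converse reduction. We then prove the lower bounds in Theorems~\ref{thm:dichotomy}, \ref{thm:node} and~\ref{thm:sep}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $\Phi$ be critical, with a placement $(a_i,b_i)$, and let $D$ be an instance of $\fcut(\Phi)$. For each free terminal $i$, add to $D$ an isolated undeletable node $y_i$ with the interval $(a_i,b_i)$. This does not change the feasible sets. Regard $D^P$ as an instance of $\cut(H,F)$ with $x_i=p_i$ for $i\in F$. We show that the two instances have the same feasible deletion sets.

Let $X$ be feasible for $\fcut(\Phi)$, and put $x_i=y_i$ for free $i$. A path from $x_i$ to $x_j$ with $i\neq j$ contains a path from $b_i$ to $a_j$. By Proposition~\ref{prop:frame}, there is no such path when $ij$ is a demand.

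Conversely, let $X$ be feasible for $\cut(H,F)$, with terminals $x_i$. Let $\le'$ be the reachability relation on $P$ in $D^P-X$. It is a preorder containing $\le$. Assign to each $i$ the interval of $x_i$, or $(x_i,x_i)$ if $x_i\in P$. The lower end of this interval reaches $x_i$, and $x_i$ reaches the upper end. So the assignment is a placement for $\le'$. Since $\Phi$ is critical, $\le'$ equals $\le$. By Proposition~\ref{prop:frame}, $X$ is feasible for $\fcut(\Phi)$.
\end{proof}

\begin{lemma}\label{lem:lin}
If $(H,F)$ is not aligned, then \lin\ has an approximation-preserving reduction to $\ecut(H,F)$.
\end{lemma}
\begin{proof}
Take $s\in F^+$ and $t\in F^-$ such that $st$ is not a demand. If $ts$ is a demand, then $s\in F^-$, and we replace $t$ by $s$. Now no demand joins $s$ and $t$.

Given an instance $(D,u_1,u_2,u_3)$ of \lin, put $x_s=x_t=u_2$. (If distinct nodes are desired, join a copy of $u_2$ to it by two opposite undeletable arcs.) For every other terminal $i$ add a node $y_i$, and put $x_i=y_i$ if $i$ is fixed. Add undeletable arcs $u_3\to v\to u_1$ for every node $v$.

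Every new arc leaves $u_3$ or enters $u_1$, so a solution to \lin\ remains one in the new digraph. A path that leaves some $y_i$ goes to $u_1$, and a path that enters some $y_i$ comes from $u_3$. So $u_2$ and the nodes $y_i$ are then pairwise unreachable, and placing each free $i$ at $y_i$ meets all demands.

Conversely, consider a solution to $\ecut(H,F)$. As $s$ has an outgoing demand, $u_2$ does not reach every node, so it does not reach $u_3$. As $t$ has an incoming demand, some node does not reach $u_2$, so $u_1$ does not reach $u_2$. The arc $u_3u_2$ shows that $u_1$ does not reach $u_3$ either.
\end{proof}

\begin{lemma}\label{lem:vc}
Weighted vertex cover in $m(H,F)$-partite graphs has an approximation-preserving reduction to $\ncut(H,F)$.
\end{lemma}
\begin{proof}
Take a critical frame $\Phi$ with $m(H,F)$ classes. Assign inequivalent points $p$ to the parts of the graph, and give every node of a part the interval $(p,p)$. For two different parts with points $p,q$ we have $p\not\le q$ or $q\not\le p$. So each edge can be oriented as an undeletable arc $uv$ with $a(u)\not\le b(v)$. The feasible sets of $\fcut(\Phi)$ are exactly the vertex covers. Now apply Theorem~\ref{thm:main}(i).
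\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
The PTAS is a case of Theorem~\ref{thm:dichotomy}, proved in the next section. For hardness it suffices to treat $k=4$, since isolated nodes can be added. We reduce from vertex cover in a graph with $n$ vertices.

Take an undeletable path $p_1\to p_2\to p_3\to p_4$, with $s=p_3$ and $t=p_2$. For each vertex $x$ add two nodes $u_x,v_x$ and the following arcs:
\begin{enumerate}
\item undeletable arcs $p_1\to u_x\to p_3$ and $p_2\to v_x\to p_4$;
\item \emph{heavy} arcs $p_3\to u_x\to p_1$ and $p_4\to v_x\to p_2$, each of weight $n+1$;
\item a \emph{light} arc $v_x\to u_x$ of weight $1$.
\end{enumerate}
For each edge $xy$ add undeletable arcs $u_x\to v_y$ and $u_y\to v_x$. We claim that the optimum is $2n(n+1)$ plus the size of a minimum vertex cover.

Given a vertex cover, give $p_i$ the level $i$. Give $(u_x,v_x)$ the levels $(1,4)$ if $x$ is in the cover, and $(3,2)$ otherwise. Delete all arcs along which the level decreases. These are one heavy arc at each of the $2n$ added nodes, and the light arcs of the cover. The nodes $p_i$ now lie in four different strong components, and $s$ does not reach $t$.

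Conversely, take a solution of weight at most $2n(n+1)+n$. The paths $s,u_x,p_1,t$ and $s,p_4,v_x,t$ force it to contain a heavy arc at each added node, and the budget allows only one. So each $u_x$ is strongly connected to $p_1$ or $p_3$, and each $v_x$ to $p_2$ or $p_4$. Since four strong components remain, the $p_i$ lie in different ones. Give each node the index of its component as its level. No remaining arc decreases the level. If the light arc of $x$ remains, then $(u_x,v_x)$ has levels $(3,2)$. The arc $u_xv_y$ prevents this from holding at both ends of an edge $xy$. Thus the deleted light arcs form a vertex cover.
\end{proof}

\section{Approximation for \textsc{EdgeCut}}\label{sec:edge}
By Theorem~\ref{thm:main}, it remains to understand the critical frames. We begin with the aligned case. Call a nontrivial interval $(a,b)$ \emph{upper} if $p_s\le a$ for some $s\in F^+$ and every point strictly above $a$ is a greatest point. Call it \emph{lower} if $b\le p_t$ for some $t\in F^-$ and every point strictly below $b$ is a least point.

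\begin{lemma}\label{lem:aligned}
Let $(H,F)$ be aligned and let $\Phi$ be critical. Then the classes of $\Phi$ form a two-element chain, or every nontrivial interval of $\Phi$ is upper or lower.
\end{lemma}
\begin{proof}
Since $\Phi$ has a placement, $p_s\not\le p_t$ for all $s\in F^+$ and $t\in F^-$. Let $(a,b)\in\I$ be nontrivial.

Suppose first that $p_s\not\le a$ for all $s\in F^+$ and $b\not\le p_t$ for all $t\in F^-$. Let $U$ be the up-set generated by $b$ and the points $p_s$ with $s\in F^+$. It contains neither $a$ nor any $p_t$ with $t\in F^-$. The preorder with the two classes $P\setminus U<U$ contains $\le$. It has a placement that assigns $(a,b)$ to every free terminal. By criticality it equals $\le$.

Otherwise, by symmetry, let $p_s\le a$ for some $s\in F^+$. Take any placement, and move to $(a,b)$ every free terminal $j$ with $a\le a_j$. We check each demand $ij$. If neither end moves, nothing changes. If both move, we use $b\not\le a$. If only $j$ moves, then $b_i\not\le a$, because $a\le a_j$ and $b_i\not\le a_j$. If only $i$ moves, then $a\not\le a_j$: this holds by our rule if $j$ is free, and because $p_s\not\le p_j$ if $j$ is fixed. Hence $b\not\le a_j$.

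So we obtain a placement in which the head $j$ of every demand has $a_j=a$ or $a\not\le a_j$. Let $y$ be strictly above $a$. Then $y\not\le a_j$ for every such $j$. Adding a relation $x\le y$ only creates relations $u\le v$ with $y\le v$, so it preserves the placement. By criticality, $x\le y$ already holds for every $x$. Thus $(a,b)$ is upper.
\end{proof}

We recall that a nonnegative combination of unary and submodular binary functions of Boolean variables can be minimized by one minimum cut \cite{KZ04}. Here $f$ is submodular if $f(0,0)+f(1,1)\le f(0,1)+f(1,0)$.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
If $(H,F)$ is not aligned, the bound $\sqrt2-\e$ follows from Lemma~\ref{lem:lin} and \cite{BCKM}. APX-hardness also follows from the lemma, since \lin\ on bidirected graphs is undirected $3$-way cut \cite{DJPSY94}.

Let $(H,F)$ be aligned and $\Phi$ critical. By Theorem~\ref{thm:main}, it suffices to solve $\fcut(\Phi)$ exactly. Let $L$ be the Dedekind--MacNeille completion of the poset of classes. Each element of $L$ is both a meet and a join of classes. By Proposition~\ref{prop:frame}, we must choose labels $\phi(v)\in L$ between $a(v)$ and $b(v)$, and pay for the arcs $uv$ with $\phi(u)\not\le\phi(v)$. For a two-element chain this is a minimum cut problem.

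Otherwise, every nontrivial interval $(a,b)$ is upper or lower by Lemma~\ref{lem:aligned}. If it is upper, then an element of $L$ above $a$ is a meet of classes above $a$, so it is $a$ or the greatest element $b$. The lower case is symmetric. Thus each node with a nontrivial interval is a Boolean variable, with $0$ for $a(v)$ and $1$ for $b(v)$. The other nodes are constants.

Let $f$ be the $0/1$ cost function of an arc $uv$ between two variables. The value $f(1,0)$ is the largest of the four, so submodularity can only fail if $f(0,0)=f(1,1)=1$ and $f(0,1)=0$. If $f(0,0)=1$, then $a(u)$ is not least, so the interval of $u$ is upper. If $f(1,1)=1$, then $b(v)$ is not greatest, so the interval of $v$ is lower. In that case $p_s\le a(u)$ and $b(v)\le p_t$ for some demand $st$. Hence $a(u)\not\le b(v)$, that is, $f(0,1)=1$. So $f$ is submodular.
\end{proof}

We turn to complete demand graphs. Let $L_k$ be the lattice with a least element $\bot$, a greatest element $\top$, and $k$ pairwise incomparable \emph{atoms} between them.

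\begin{lemma}\label{lem:antichain}
Let $H$ be complete. If a critical frame has a placement that uses only trivial intervals, then its poset of classes embeds in $L_k$, with $a_1,\dots,a_k$ as the atoms.
\end{lemma}
\begin{proof}
The points $a_1,\dots,a_k$ are pairwise incomparable. Map the class of $a_i$ to the $i$th atom. Map every point strictly above some $a_i$ to $\top$, and all remaining points to $\bot$. This map is monotone. So the preorder that it induces on $P$ contains $\le$, and it admits the same placement. By criticality it equals $\le$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $\Phi$ be a critical frame and let $p$ be the point of the fixed terminal. By Theorem~\ref{thm:main}, it suffices to give a $\sqrt2$-approximation for $\fcut(\Phi)$.

\paragraph*{Case 1.} Some nontrivial interval $(a,b)$ has $p\not\le a$ and $b\not\le p$. Give the level $1$ to the class of $p$. Give the level $2$ to every other point $x$ with $p\le x$ or $b\le x$, and the level $0$ to the rest. Since $b\not\le p$, the levels are monotone. The point $a$ has level $0$ and $b$ has level $2$. So assigning $(a,b)$ to every free terminal is a placement for the preorder given by the levels. By criticality, the classes of $\Phi$ form a three-element chain. By the second form in Proposition~\ref{prop:frame}, $\fcut(\Phi)$ is a special case of \lin, and we apply the algorithm of \cite{BCKM}.

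\paragraph*{Case 2.} Every nontrivial interval $(a,b)$ has $p\le a$ or $b\le p$. No terminal can be placed on such an interval, so Lemma~\ref{lem:antichain} embeds the classes in $L_k$ with $p$ as an atom. The only possible nontrivial intervals are $(\bot,p)$ and $(p,\top)$, and each contains two elements of $L_k$. We use the third form in Proposition~\ref{prop:frame}. For a node $v$ with a nontrivial interval, let $z_v=1$ if its label is $p$, and $z_v=0$ otherwise. The cost of an arc $uv$ between two such nodes is
\[
\begin{array}{c|cc}
 & v:(\bot,p) & v:(p,\top)\\ \hline
u:(\bot,p) & z_u(1-z_v) & 0\\
u:(p,\top) & 1-z_uz_v & (1-z_u)z_v
\end{array}
\]
All four functions are submodular, so $\fcut(\Phi)$ can be solved exactly.
\end{proof}

\section{Approximation for \textsc{NodeCut}}\label{sec:node}
\begin{proof}[Proof of Theorem~\ref{thm:node}]
The lower bound follows from Lemma~\ref{lem:vc} and the hardness of vertex cover in $m$-partite graphs \cite{BCKLX}. For the upper bound, we give a $(2-2/m)$-approximation for each critical frame $\Phi$ and apply Theorem~\ref{thm:main}.

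Suppose that all intervals of $\Phi$ are trivial. Each node of the input then belongs to one class. By transitivity, a node set is feasible exactly when it contains an end of every arc $uv$ with $a(u)\not\le b(v)$. These arcs join different classes. So this is vertex cover in an $m$-partite graph, and we apply \cite{Hoc83}.

Suppose that $\Phi$ has a nontrivial interval. Then its classes form a two-element chain. This is clear if $m=2$. If $F=\emptyset$, it follows from Lemma~\ref{lem:aligned}, as no interval can be upper or lower. By Proposition~\ref{prop:frame}, the problem is a minimum node cut between two terminals.

It remains to compute the two values of $m(H,\emptyset)$. Frames with a nontrivial interval have two classes, so we need only consider frames whose intervals are all trivial.

Let $H$ be complete. Lemma~\ref{lem:antichain} gives $m\le k+2$. In every preorder extending $L_k$, the points $\bot$ and $\top$ are comparable to all points, so a placement must use the $k$ atoms. Adding any new relation to $L_k$ makes two atoms comparable. Hence $L_k$ is critical, and $m=k+2$.

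Let $H$ be the transitive tournament. A preorder admits a placement exactly when it has at least $k$ classes, since we may list $k$ classes in the reverse order of a linear extension. Every such preorder extends to a chain with exactly $k$ classes, and every proper extension of that chain has fewer classes. Hence $m=k$.
\end{proof}

\end{document}
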